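\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\arabic*.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\hh}{\widetilde{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\title[Heights of modular polynomials via resultants]{Heights of modular polynomials for genus 0 covers of $X(1)$, via resultants}
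\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ehrlich and Kieffer proved that an $\ell$-modular polynomial attached to a genus~0 cover of $X(1)$ of degree $d$ has height at most $\frac6d\ell\log\ell+O(\ell\sqrt{\log\ell})$. We give a short and elementary proof which shows, under the same hypotheses, that the height equals $\frac6d\ell\log\ell+O(\ell)$. Two resultants reduce the statement to the classical modular polynomial, which we handle by counting short vectors in a lattice. No interpolation and no height estimate for isogenous elliptic curves is needed.
\end{abstract}

\maketitle

\section{Introduction}

For a prime $\ell$, the classical modular polynomial $\Phi_\ell\in\Z[x,y]$ is the equation relating the $j$-invariants of $\ell$-isogenous elliptic curves. Its coefficients are large: by a theorem of Cohen \cite{Coh84}, its logarithmic height satisfies
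\begin{equation}\label{eq:cohen}
h(\Phi_\ell)=6\ell\log\ell+O(\ell).
\end{equation}
Explicit versions are given in \cite{BS10,BGP25}.

In computations, one therefore replaces $j$ by a coordinate on a genus~0 cover of the $j$-line $X(1)$, expecting the height to be divided by the degree of the cover. This was confirmed asymptotically for $X(5)$ by Cais and Conrad \cite[\S7]{CC06}, and for a wider family of modular curves by Cho, Kim and Park \cite{CKP09}. Zhang \cite{Zha26} treated $\gamma_2=j^{1/3}$ and the Weber function $\f$ with an error term $O(\ell)$. Recently, Ehrlich and Kieffer \cite[Theorem~1.1]{EK26} proved the expected upper bound for every genus~0 cover, with an error term $O(\ell\sqrt{\log\ell})$. The purpose of this note is to give a simpler proof of their theorem. The proof also lowers the error term and provides the matching lower bound.

\subsection*{Main results}

The height $h$ of a polynomial over $\Qbar$ is recalled in \S\ref{subsec:heights}. The hypotheses below are those of \cite[Theorem~1.1]{EK26}.

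\begin{theorem}\label{thm:main}
Fix a number field $K$, a smooth projective curve $X/K$ of genus~$0$, a cover $p:X\to X(1)$ of degree $d$, and an isomorphism $f:X\to\Proj^1_K$. Let $\ell$ be any prime, and let $\Phi_\ell^f\in\Qbar[x,y]$ be any polynomial with the following properties.
\begin{enumerate}
\item It is monic in $y$, and $\deg_x\Phi_\ell^f=\deg_y\Phi_\ell^f=\ell+1$.
\item Whenever $Q,Q'\in X(\Qbar)$ and $\Phi_\ell^f(f(Q),f(Q'))=0$, either $p(Q)=p(Q')=\infty$, or the elliptic curves represented by $p(Q)$ and $p(Q')$ are $\ell$-isogenous.
\end{enumerate}
Then
\[
h(\Phi_\ell^f)=\frac6d\,\ell\log\ell+O_{p,f}(\ell),
\]
with an implied constant depending on $p$ and $f$ alone.
\end{theorem}

Theorem~\ref{thm:main} follows at once from \eqref{eq:cohen} and the following comparison.

\begin{theorem}\label{thm:comparison}
In the setting of Theorem~\ref{thm:main}, let $c$ be the constant attached in \S\ref{subsec:resultants} to the map $R=j\circ p\circ f^{-1}:\Proj^1\to\Proj^1$. Then
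\[
\Bigl|h(\Phi_\ell^f)-\frac1d\,h(\Phi_\ell)\Bigr|\leq\Bigl(\frac{2c}{d}+4\log2\Bigr)(\ell+1).
\]
\end{theorem}

The idea is to push the curve $\Phi_\ell^f=0$ forward by $R$, one coordinate at a time. Each step is a resultant, and multiplies the height by $d$ up to $O(\ell)$. After two steps we reach a multiple of $\Phi_\ell^d$, because $\Phi_\ell$ is irreducible. Hence $d^2h(\Phi_\ell^f)=d\,h(\Phi_\ell)+O(\ell)$. Since \eqref{eq:cohen} is itself a case of Theorem~\ref{thm:main}, we prove it as well, so that the whole argument rests on textbook facts.

By comparison, the proof in \cite{EK26} specializes $x$ at roots of unity. It bounds the roots of each specialization by Pazuki's isogeny estimate \cite{Paz19}, which relies on Faltings heights, and inverts that estimate with the Lambert function. It then interpolates at every place and optimizes the number of evaluation points. None of these steps occurs here.

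Several of our ingredients come from earlier work. The closest is that of Onuki, Uchida and Yoshizumi, who show for their class of invariants that the double resultant is a multiple of $\Phi_\ell^d$ \cite[proof of Theorem~3.2]{OUY26}. They also give the above count of heights as a heuristic for their Conjecture~3.6. Theorem~\ref{thm:comparison} makes this heuristic rigorous, although it does not give the specific linear term that they conjecture. The estimate needed for this, Proposition~\ref{prop:push}, is an analogue on $\Proj^1\times\Proj^1$ of Ingram's estimates for push-forwards of divisors on $\Proj^N$ \cite{Ing22}; our case is easier because binary forms split into linear factors. Finally, our proof of \eqref{eq:cohen} uses the discriminant $\Delta$ as in \cite{Aut03,BP24,BGP25}, with a packing argument in place of the Farey dissection of \cite{Coh84,BGP25}.

\subsection*{Organization of the paper}
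In \S\ref{sec:resultants}, we estimate the height of a resultant. Theorems~\ref{thm:comparison} and~\ref{thm:main} are proved in \S\ref{sec:modular}. In \S\ref{sec:examples}, we compute the constant $c$ for $\gamma_2$ and $\f$. We do not revisit the existence results of \cite{EK26}, on which the height bound does not depend.

\subsection*{Notation}
A \emph{form of bidegree $(m,n)$} is a polynomial that is homogeneous of degree $m$ in $\bx=(x_1,x_2)$ and of degree $n$ in $\by=(y_1,y_2)$. The zero set of a form $F$ in $(\Proj^1\times\Proj^1)(\Qbar)$ is written $Z(F)$. We identify a polynomial $F(x,y)$ of degrees exactly $m$ and $n$ with the form $x_2^my_2^nF(x_1/x_2,y_1/y_2)$. This form is divisible by neither $x_2$ nor $y_2$. Hence it is irreducible if $F(x,y)$ is, and $Z(F)$ is the Zariski closure of the affine curve $F(x,y)=0$.

We use the following standard properties of $\Phi_\ell$ \cite[\S11]{Cox89}. It has integer coefficients, is irreducible over $\C$, is monic of degree $\ell+1$ in each variable, and vanishes at $(j(E),j(E'))$ when $E$ and $E'$ are $\ell$-isogenous. For every lattice $\Lambda\subset\C$,
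\begin{equation}\label{eq:sublattices}
\Phi_\ell(j(\Lambda),y)=\prod_{\Lambda'}\bigl(y-j(\Lambda')\bigr),
\end{equation}
where $\Lambda'$ runs through the $\ell+1$ sublattices of index $\ell$. We write $\log^+t=\log\max(1,t)$.

\section{Heights and resultants}\label{sec:resultants}

In this section, we show that applying a map of degree $d$ to one coordinate of a curve in $\Proj^1\times\Proj^1$ multiplies the height of its equation by $d$, up to an error linear in its degree.

\subsection{Reminders on heights}\label{subsec:heights}

Let $L$ be a number field, and let $M_L$ be the set of absolute values of $L$ extending the standard ones of $\Q$. For $v\in M_L$, put $w_v=[L_v:\Q_v]/[L:\Q]$, and let $\C_v$ be the completion of an algebraic closure of $L_v$. Put $\eps_v=1$ if $v$ is archimedean and $\eps_v=0$ otherwise, so that $\sum_vw_v\eps_v=1$.

For a vector or a polynomial, $|\cdot|_v$ denotes the largest absolute value of an entry or coefficient. As in \cite[\S5.1]{EK26}, the height of a polynomial $F$ over $L$ is
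\[
h(F)=\sum_{v\in M_L}w_v\log^+|F|_v.
\]
It is convenient to use supremum norms instead, since a supremum can be taken one variable at a time. For $F$ in $r$ variables, we set
\[
\|F\|_v=\sup_{\bz\in\C_v^r,\ |\bz|_v\leq1}|F(\bz)|_v
\qquad\text{and, if $F\neq0$,}\qquad
\hh(F)=\sum_{v\in M_L}w_v\log\|F\|_v.
\]

\begin{lemma}\label{lem:norms}
Let $v\in M_L$.
\begin{enumerate}
\item If $F$ is a polynomial over $\C_v$ with at most $N$ monomials, then
\[
|F|_v\leq\|F\|_v\leq N^{\eps_v}|F|_v.
\]
\item If $P(\by)=\prod_{i=1}^n(b_iy_1-a_iy_2)$ with $\ba_i=(a_i,b_i)\in\C_v^2$, then
\[
\prod_i|\ba_i|_v\leq\|P\|_v\leq2^{n\eps_v}\prod_i|\ba_i|_v.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bounds are the triangle inequality. For the lower bounds, we may assume that $F$ and $P$ are nonzero. If $v$ is archimedean, the first is Cauchy's inequality. The second holds because the mean of $\log|P(e^{i\theta},1)|$ is $\sum_i\log|\ba_i|_v$, by Jensen's formula.

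If $v$ is nonarchimedean, scale $F$ so that $|F|_v=1$. Its reduction is a nonzero polynomial over an infinite field, so it takes a nonzero value, and $\|F\|_v\geq1$. The second bound follows, since $|P|_v=\prod_i|\ba_i|_v$ by Gauss's lemma.
\end{proof}

In particular, the sum defining $\hh(F)$ is finite. Like $h(F)$, it is unchanged when $L$ is enlarged. It is also unchanged when $F$ is homogenized, by the first part of the lemma at nonarchimedean places and the maximum principle at archimedean ones. The product formula gives
\begin{equation}\label{eq:power}
\hh(\mu F^k)=k\,\hh(F)\qquad(\mu\in\Qbar^\times,\ k\geq1).
\end{equation}
If $F$ has bidegree $(n,n)$ and one of its coefficients is $1$, then $|F|_v\geq1$ for all $v$, so
\begin{equation}\label{eq:two-heights}
0\leq\hh(F)-h(F)\leq2\log(n+1)\leq2n\log2.
\end{equation}

\subsection{Height bounds from resultants}\label{subsec:resultants}

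Let $R:\Proj^1\to\Proj^1$ be a morphism of degree $d\geq1$ over a number field $K$. Represent it by a pair $\bR=(A,B)$ of coprime forms of degree $d$ over $K$ in the variables $\bt=(t_1,t_2)$. We begin with a standard estimate.

\begin{lemma}\label{lem:local}
There are real numbers $c_v\geq1$ for $v\in M_K$, almost all equal to $1$, such that
\begin{equation}\label{eq:local}
c_v^{-1}|\ba|_v^d\leq|\bR(\ba)|_v\leq c_v|\ba|_v^d\qquad\text{for all }\ba\in\C_v^2.
\end{equation}
\end{lemma}

\begin{proof}
As $A$ and $B$ are coprime, their Sylvester matrix is invertible. Hence $t_i^{2d-1}=U_iA+V_iB$ for $i=1,2$, with forms $U_i,V_i$ of degree $d-1$ over $K$. Take
\[
c_v=(2d)^{\eps_v}\max(1,|A|_v,|B|_v,|U_1|_v,|U_2|_v,|V_1|_v,|V_2|_v).
\]
The triangle inequality gives both the upper bound and $|\ba|_v^{2d-1}\leq c_v|\ba|_v^{d-1}|\bR(\ba)|_v$.
\end{proof}

Fix any such family, and put
\[
c=\sum_{v\in M_K}w_v\log c_v.
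\]
Over a finite extension of $K$, we give each place the constant of the place below it. This does not change $c$.

\begin{proposition}\label{prop:push}
Let $F$ be a nonzero form of bidegree $(m,n)$ over $\Qbar$, with $n\geq1$, and let
\[
G(\bx,\by)=\Res_{\bt}\bigl(F(\bx,\bt),\ B(\bt)y_1-A(\bt)y_2\bigr)
\]
be the resultant of two binary forms in $\bt$ of degrees $n$ and $d$. Then $G$ is a nonzero form of bidegree $(dm,n)$, we have $Z(G)=(\mathrm{id}\times R)(Z(F))$, and
\[
\bigl|\hh(G)-d\,\hh(F)\bigr|\leq n(c+d\log2).
\]
\end{proposition}

\begin{proof}
The resultant is homogeneous of degree $d$ in the coefficients of its first argument and of degree $n$ in those of the second. This gives the bidegree.

Let $L\supseteq K$ be a number field containing the coefficients of $F$, and fix a value of $\bx$ in an algebraically closed extension of $L$. The binary form $F(\bx,\cdot)$ splits into linear factors, and the formula for a resultant in terms of roots gives
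\begin{equation}\label{eq:split}
F(\bx,\by)=\prod_{i=1}^n(b_iy_1-a_iy_2),
\qquad
G(\bx,\by)=\prod_{i=1}^n\bigl(B(\ba_i)y_1-A(\ba_i)y_2\bigr),
\end{equation}
where the vectors $\ba_i=(a_i,b_i)$ are allowed to be zero. Since $\bR$ vanishes only at the origin, $G(\bx,\cdot)$ is the zero form exactly when $F(\bx,\cdot)$ is. Otherwise, its roots in $\Proj^1$ are the images under $R$ of the roots of $F(\bx,\cdot)$. Hence $G\neq0$ and, as $R$ is surjective, $Z(G)$ is as stated.

Now let $v\in M_L$ and $\bx\in\C_v^2$. Apply Lemma~\ref{lem:norms} to both products in \eqref{eq:split}, and \eqref{eq:local} to each $\ba_i$. We get
\begin{align*}
\|G(\bx,\cdot)\|_v&\leq(2^{\eps_v}c_v)^n\prod_i|\ba_i|_v^d\leq(2^{\eps_v}c_v)^n\,\|F(\bx,\cdot)\|_v^d,\\
\|G(\bx,\cdot)\|_v&\geq c_v^{-n}\prod_i|\ba_i|_v^d\geq(2^{d\eps_v}c_v)^{-n}\,\|F(\bx,\cdot)\|_v^d.
\end{align*}
Taking the supremum over $|\bx|_v\leq1$ yields
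\[
\bigl|\log\|G\|_v-d\log\|F\|_v\bigr|\leq n(\log c_v+\eps_vd\log2).
\]
Multiplying by $w_v$ and summing over $v$ gives the height bound.
\end{proof}

\section{Heights of modular polynomials}\label{sec:modular}

We first compare $\Phi_\ell^f$ with $\Phi_\ell$, and then estimate $h(\Phi_\ell)$.

\subsection{Reduction to the classical modular polynomial}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
The map $R=j\circ p\circ f^{-1}$ has degree $d$, and we may enlarge $K$ so that it is defined over $K$. Put $n=\ell+1$ and $\kappa=c+d\log2$.

Proposition~\ref{prop:push}, applied to $\Phi_\ell^f$, gives a form $G$ of bidegree $(dn,n)$. Applied to $G$ with the roles of $\bx$ and $\by$ exchanged, it gives a nonzero form $\Psi$ of bidegree $(dn,dn)$ such that $Z(\Psi)=(R\times R)(Z(\Phi_\ell^f))$. Moreover,
\begin{equation}\label{eq:twice}
\bigl|\hh(\Psi)-d^2\,\hh(\Phi_\ell^f)\bigr|
\leq\bigl|\hh(\Psi)-d\,\hh(G)\bigr|+d\,\bigl|\hh(G)-d\,\hh(\Phi_\ell^f)\bigr|
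\leq2dn\kappa.
\end{equation}

Next, we identify $\Psi$. The point $(\infty,\infty)$ lies on $Z(\Phi_\ell)$, since $x^ny^n$ does not occur in $\Phi_\ell$. By the second hypothesis, $R\times R$ therefore maps the affine curve $\Phi_\ell^f=0$, and hence its closure, into $Z(\Phi_\ell)$. Thus the form $\Phi_\ell$ vanishes wherever $\Psi$ does, and $\Psi$ divides a power of $\Phi_\ell$ by the Nullstellensatz. As $\Phi_\ell$ is irreducible of bidegree $(n,n)$, we conclude that
\[
\Psi=\mu\,\Phi_\ell^{\,d}\qquad\text{for some }\mu\in\Qbar^\times.
\]
By \eqref{eq:power}, we have $\hh(\Psi)=d\,\hh(\Phi_\ell)$. Dividing \eqref{eq:twice} by $d^2$ gives
\[
\Bigl|\hh(\Phi_\ell^f)-\frac1d\,\hh(\Phi_\ell)\Bigr|\leq\Bigl(\frac{2c}d+2\log2\Bigr)n.
\]
Both polynomials are monic in $y$. By \eqref{eq:two-heights}, replacing $\hh$ by $h$ lowers each of the two terms on the left by an amount in $[0,2n\log2]$, so it changes their difference by at most $2n\log2$.
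\end{proof}

\subsection{The height of the classical modular polynomial}

Let $\mathcal F$ be the closed standard fundamental domain of $\mathrm{SL}_2(\Z)$. For a lattice $\Omega\subset\C$, let $\lambda(\Omega)$ be the length of a shortest nonzero vector; thus $\lambda(\Z\tau+\Z)=1$ for $\tau\in\mathcal F$. We regard the modular form of weight 12
\[
\Delta(\tau)=q\prod_{k\geq1}(1-q^k)^{24},\qquad q=e^{2\pi i\tau},
\]
as a function of lattices by setting $\Delta(\omega(\Z\tau+\Z))=\omega^{-12}\Delta(\tau)$ for $\omega\in\C^\times$.

\begin{proposition}[Cohen]\label{prop:cohen}
We have $h(\Phi_\ell)=6\ell\log\ell+O(\ell)$, with an absolute implied constant.
\end{proposition}

\begin{proof}
The set $\mathcal K=\{\tau\in\mathcal F:|j(\tau)|\leq1\}$ is compact, and $j$ maps it onto the closed unit disc. Since $\Phi_\ell$ has integer coefficients, Lemma~\ref{lem:norms} and \eqref{eq:sublattices} give
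\begin{equation}\label{eq:sup}
h(\Phi_\ell)=\log\|\Phi_\ell\|_\infty+O(\ell)=\sup_{\tau\in\mathcal K}\sum_{\Lambda'}\log^+|j(\Lambda')|+O(\ell),
\end{equation}
where $\Lambda'$ runs through the sublattices of index $\ell$ in $\Lambda=\Z\tau+\Z$.

The quantity $\max(1,|j(\Omega)|)\,|\Delta(\Omega)|\,\lambda(\Omega)^{12}$ is invariant under scaling of $\Omega$. For $\Omega=\Z z+\Z$ with $z\in\mathcal F$, it equals $\max(|\Delta(z)|,|j(z)\Delta(z)|)$, which is continuous, positive, and tends to $1$ as $z\to i\infty$. Hence, for all lattices $\Omega$,
\begin{equation}\label{eq:j-delta}
\log^+|j(\Omega)|=-\log|\Delta(\Omega)|-12\log\lambda(\Omega)+O(1).
\end{equation}
We now sum each term on the right over the lattices $\Lambda'$, uniformly for $\tau\in\mathcal K$.

\smallskip
\emph{Discriminants.} The lattices $\Lambda'$ are $\Z\ell\tau+\Z$ and $\ell\,(\Z\frac{\tau+b}\ell+\Z)$ for $0\leq b<\ell$. The numbers $q_b=e^{2\pi i(\tau+b)/\ell}$ are the $\ell$-th roots of $q$. So $\prod_b(1-q_b^k)$ equals $1-q^k$ if $\ell\nmid k$, and $(1-q^{k/\ell})^\ell$ if $\ell\mid k$. It follows that
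\[
|\Delta(\ell\tau)|\prod_{b=0}^{\ell-1}\Bigl|\Delta\Bigl(\frac{\tau+b}\ell\Bigr)\Bigr|=|\Delta(\tau)|^{\ell+1}.
\]
The scaling factors contribute $\ell^{-12\ell}$, and $\log|\Delta|$ is bounded on $\mathcal K$. Hence
\begin{equation}\label{eq:sum-delta}
\sum_{\Lambda'}\log|\Delta(\Lambda')|=-12\ell\log\ell+O(\ell).
\end{equation}

\emph{Shortest vectors.} List the numbers $\lambda(\Lambda')$ as $1\leq\lambda_1\leq\dots\leq\lambda_{\ell+1}$. We claim that
\[
\frac k9\leq\lambda_k^2\leq\frac4\pi\,\ell\operatorname{Im}\tau.
\]
The upper bound is Minkowski's theorem. The lower bound is clear if $\lambda_k\geq\ell$, so assume $\lambda_k<\ell$. Two distinct lattices $\Lambda'$ intersect in $\ell\Lambda$, which has no nonzero vector shorter than $\ell$. Choosing a shortest vector in each of the first $k$ lattices therefore gives $k$ distinct points of $\Lambda$. The open discs of radius $\frac12$ around them are disjoint, and lie in the disc of radius $\lambda_k+\frac12\leq\frac32\lambda_k$ around $0$. Comparing areas proves the claim. Since $\log((\ell+1)!)=\ell\log\ell+O(\ell)$, the two bounds give
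\begin{equation}\label{eq:sum-lambda}
\sum_{\Lambda'}\log\lambda(\Lambda')=\tfrac12\ell\log\ell+O(\ell).
\end{equation}

By \eqref{eq:j-delta}, \eqref{eq:sum-delta} and \eqref{eq:sum-lambda}, the sum in \eqref{eq:sup} equals $12\ell\log\ell-6\ell\log\ell+O(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorem~\ref{thm:comparison} with Proposition~\ref{prop:cohen}, noting that $c$ and $d$ depend only on $p$ and $f$.
\end{proof}

\begin{remark}
Br\"oker and Sutherland \cite{BS10} proved that $h(\Phi_\ell)\leq6\ell\log\ell+18\ell$ for every prime $\ell$. Using this in place of Proposition~\ref{prop:cohen} gives the explicit bound
\[
h(\Phi_\ell^f)\leq\frac6d\,\ell\log\ell+\Bigl(\frac{18+2c}d+4\log2\Bigr)(\ell+1).
\]
\end{remark}

\section{Examples}\label{sec:examples}

We illustrate Theorem~\ref{thm:comparison} with the two invariants of \cite[\S6]{EK26}, where the hypotheses of Theorem~\ref{thm:main} are verified. In both cases $K=\Q$.

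\subsection{The cube root of \texorpdfstring{$j$}{j}}

Here $\bR=(t_1^3,t_2^3)$, so \eqref{eq:local} holds with $c_v=1$ for all $v$, and $c=0$. For every prime $\ell\neq3$, we obtain
\[
\Bigl|h(\Phi_\ell^{\gamma_2})-\frac13\,h(\Phi_\ell)\Bigr|\leq2.78\,(\ell+1).
\]

\subsection{The Weber function}

Here $R(x)=(x^{24}-16)^3/x^{24}$ and $d=72$. By homogeneity, it suffices to check \eqref{eq:local} when $\ba=(a,b)$ satisfies $|\ba|_v=1$. With $(r,s)=(a^{24},b^{24})$, we have $\bR(\ba)=((r-16s)^3,rs^2)$.
\begin{itemize}
\item At an odd prime $v$, the two coordinates have no common zero in the residue field other than $r=s=0$. We can take $c_v=1$.
\item At $v=2$, we have $|\bR(\ba)|_2\leq1$. Either $|r-16s|_2\geq1/16$, or $|s|_2=1$ and $|r|_2=1/16$. We can take $c_2=16^3$.
\item At $v=\infty$, we have $|\bR(\ba)|\leq17^3$. Either $|r-16s|\geq1/17$, or $|r|=1$ and $|s|>1/17$. We can take $c_\infty=17^3$.
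\end{itemize}
Thus $c=3\log272$, and for every prime $\ell\geq5$,
\[
\Bigl|h(\Phi_\ell^{\f})-\frac1{72}\,h(\Phi_\ell)\Bigr|\leq3.24\,(\ell+1).
\]

\end{document}
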